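\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\emphdef[1]{\emph{\textbf{#1}}}

\title{A Short Proof of the Discrete Tutte Theorem on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\'E.~Colin de Verdi\`ere, Despr\'e, and Dubois proved a discrete version of Tutte's barycentric theorem: on a closed orientable surface of genus at least two, a harmonious drawing in a reducing triangulation is a weak embedding as soon as it is homotopic to an embedding.

We give a short, self-contained proof. We extend the drawing to a map of degree one from the surface to itself, and apply Euler's formula to the preimage of the dual graph. The count is tight, and forces the map to fold only along closed geodesics, where a single move removes the fold. The proof also covers the torus.
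\end{abstract}

\section{Introduction}

\paragraph{Tutte's theorem and its discrete analog.}
Tutte~\cite{tutte} showed that a straight-line drawing of a 3-connected planar graph has no crossing if one face is fixed to a convex polygon and every other vertex is at the barycenter of its neighbors. Y.~Colin de Verdi\`ere~\cite{ycdv} and Luo, Wu, and Zhu~\cite{lwz}, among others, carried this result over to geodesic triangulations of non-positively curved surfaces.

\'E.~Colin de Verdi\`ere, Despr\'e, and Dubois~\cite{cdd} found a combinatorial counterpart. The curved surface becomes a \emph{reducing triangulation}, a model that they introduced in~\cite{untangling}. The barycentric condition becomes \emph{harmony}. Since many edges may be drawn along the same edge of the triangulation, the conclusion is that the drawing is a \emph{weak embedding}, that is, a limit of embeddings.

\paragraph{Our contribution.}
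We give a new proof of the central theorem of~\cite{cdd}:

\begin{theorem}\label{thm:main}
Let $T$ be a reducing triangulation of a closed orientable surface $S$ other than the sphere. A harmonious drawing $f:G\to T^1$ of a graph $G$ is homotopic in $S$ to an embedding if and only if it is a weak embedding.
\end{theorem}

The statement in~\cite{cdd} excludes the torus, which is handled there only for strongly harmonious drawings. We do not revisit the other main result of that paper, an algorithm that makes a drawing harmonious.

The original proof~\cite[Section~4]{cdd} has five stages. It completes the drawing to a triangulation, using the uniqueness of reduced walks. It shows that the triangles are coherently oriented, by studying half-planes, cones, and combs in the universal cover. It applies a theorem of Edmonds~\cite{edmonds} to untangle the drawing in a neighborhood of $T^1$. It deduces a weak embedding by means of sequences of swaps. Finally, it treats the components that are not strongly harmonious, using results of Epstein~\cite{epstein} and of Hass and Scott~\cite{hs}.

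We use none of these tools, and take only the definitions from~\cite{cdd}. The rest is textbook material: homotopy extension, transversality, the degree of a map, Euler's formula, and the developing map of a flat surface.

\paragraph{Related techniques.}
The plan of extending $f$ to a map of degree one and showing that this map does not fold is also that of~\cite{cdd}. Pulling back a graph by a transverse map and simplifying its preimage is classical. It underlies the \emph{pictures} of combinatorial group theory~\cite{rourke}, and is used in elementary proofs of Kneser's inequality on the degree of a map between surfaces; see Ryabichev~\cite{ryabichev}. Continuous Tutte theorems have been proved by counting angles or indices, by Y.~Colin de Verdi\`ere~\cite{ycdv}, by Gortler, Gotsman, and Thurston~\cite{ggt}, and recently by Luo and Luo~\cite{ll}. Izmestiev, Kusner, Rote, Springborn, and Sullivan~\cite{ikrss} use the holonomy of the equilateral metric to exclude certain triangulations, as we do. What we add is an asymmetric count adapted to harmony, and the analysis of its equality case.

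\paragraph{Overview of the proof.}
Sections~\ref{sec:prelim} and~\ref{sec:harmony} recall the definitions and isolate the one consequence of harmony that we need. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. We consider a smallest possible preimage of the dual graph of $T$, and distribute its edges among its faces. Harmony gives every face a non-negative excess. The faces that wind around a vertex of $T$ already use up all the excess that Euler's formula allows, so all the inequalities are tight. Then orientation is reversed only on flat annuli, and holonomy shows that their boundaries are straight. A component of $G$ that meets such a boundary must run along it. We move these components to a parallel sheet, which lets us cancel a fold and contradicts minimality.

\section{Preliminaries}\label{sec:prelim}

Throughout, $S$ is a closed, connected, oriented surface other than the sphere. Graphs are finite. Graphs and triangulations may have loops and multiple edges.

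\subsection{Reducing triangulations}

Let $T$ be a triangulation of $S$, with 1-skeleton $T^1$ and embedded dual graph $T^*$. A \emphdef{dart} at a vertex $x$ is one of the $\deg(x)$ edge ends at $x$. The darts at $x$ are cyclically ordered, and two consecutive ones bound a \emphdef{corner}.

We assume that $T$ is \emphdef{reducing}: all degrees are at least six, and the triangles are colored red and blue so that each edge has both colors next to it. We direct each edge so that red is on its left. Then every triangle is bounded by a directed cycle, and the darts around a vertex are alternately \emphdef{outgoing} and \emphdef{incoming}.

A \emphdef{window} is a set made of an outgoing dart and its two neighbors. A closed walk is \emphdef{reduced} if, each time it passes through a vertex, the two darts it uses do not lie in a common window. This is the definition of~\cite[Section~2.4]{cdd}: two darts lie in a common window exactly when they are equal, adjacent, or both incoming and two steps apart, and these are the $0$-turns, $\pm1$-turns, and $\pm2_r$-turns forbidden there.

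\subsection{Drawings and weak embeddings}\label{sec:weak}

A \emphdef{drawing} $f:G\to T^1$ sends vertices to vertices and edges to walks. By subdividing $G$, we may and do assume that each of these walks has length zero or one. This does not affect being a weak embedding, and harmony is defined through this subdivision. An edge sent to a walk of length zero is \emphdef{collapsed}.

The \emphdef{cluster} of a vertex $v$ of $G$ consists of the vertices joined to $v$ by paths of collapsed edges. We write $D(v)$ for the set of darts at $f(v)$ along which the images of the non-collapsed edges leave this cluster. The cluster is a \emphdef{spur} if $D(v)$ has exactly one element. These definitions apply to drawings in any graph.

A drawing is a \emphdef{weak embedding} if it is a uniform limit of embeddings $G\to S$. We use the usual combinatorial form of this definition~\cite{aft}, \cite[Section~2.3]{cdd}: $f$ is a weak embedding if and only if there is an embedding of $G$ in which
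\begin{itemize}
\item each vertex $v$ lies in the face of $T^*$ dual to $f(v)$;
\item the collapsed edges avoid $T^*$;
\item every other edge $e$ meets $T^*$ once, crossing the dual of $f(e)$ in the same direction as $f(e)$.
\end{itemize}

\section{Harmonious drawings}\label{sec:harmony}

In this section we recall the definition of harmony~\cite[Section~3]{cdd} and derive the property that we shall use.

A \emphdef{line} is a bi-infinite directed walk $L=(\dots,x_{-1},x_0,x_1,\dots)$ in $T^1$ that has exactly three corners on its left at every vertex, or exactly three corners on its right at every vertex. That side of $L$ is \emphdef{narrow}, and the other one is \emphdef{wide}. We denote by $d_0,d_1,d_2,d_3$ the consecutive darts at $x_0$ met along the narrow side, where $L$ arrives by $d_0$ and leaves by $d_3$. The set $\{d_0,d_1,d_2\}$ is a window, and every window arises in this way from some line.

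Let $v$ be a vertex of $G$ with $f(v)=x_0$. A walk from $v$ \emphdef{escapes} $L$ if its image first moves back and forth along $(x_0,x_1,\dots)$, possibly not at all, and then leaves by a dart on the wide side. (Positions along $L$ are counted by their index; equivalently, one works with lifts to the universal cover.)

The drawing $f$ is \emphdef{strongly harmonious} on a component $K$ of $G$ if, for every vertex $v$ of $K$ and every line $L$ with $x_0=f(v)$, some walk from $v$ escapes $L$. It is \emphdef{harmonious} if, on each component $K$, either it is strongly harmonious, or $f|_K=C\circ f'$, where $f'$ is a drawing without spur of $K$ in a cycle graph $O$, and $C:O\to T^1$ is a reduced closed walk.

\begin{lemma}\label{lem:trapped}
Let $f$ be harmonious and constant on no component of $G$, and let $v$ be a vertex of $G$.
\begin{enumerate}
\item[(a)] If $L$ is a line with $x_0=f(v)$, and no walk from $v$ escapes $L$, then $D(v)=\{d_0,d_3\}$.
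\item[(b)] The set $D(v)$ is not contained in a window.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On the component $K$ of $v$, the drawing is not strongly harmonious, so it has the form $C\circ f'$. As $f'$ is not constant and has no spur, for every vertex $u$ of $K$ the set $D(u)$ consists of the two darts used by $C$ at $f'(u)$. These do not lie in a common window.

No dart of $D(v)$ is on the wide side of $L$, and $\{d_0,d_1,d_2\}$ is a window, so $d_3\in D(v)$. Follow an edge that leaves the cluster of $v$ along $d_3$. We reach a vertex from which no walk escapes the line $L$ recentered at $x_1$, and we can repeat the argument. Thus $C$, suitably oriented, follows $L$ forever from $f'(v)$ on. Being closed, $C$ is therefore a directed walk. So the second dart of $D(v)$ is incoming, hence is $d_0$ or $d_2$. It is not $d_2$, which is adjacent to $d_3$.

(b) If $D(v)\subseteq\{d_0,d_1,d_2\}$ for some line $L$, then no walk from $v$ escapes $L$, which contradicts~(a).
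\end{proof}

\section{Removing the folds: proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}. Until Section~\ref{sec:end}, we fix a harmonious drawing $f:G\to T^1$ that is homotopic to an embedding and is constant on no component of $G$.

\subsection{Pictures}

Label the faces of $T^*$ by the vertices of $T$, the two sides of each edge of $T^*$ by the corresponding darts, and the vertices of $T^*$ by the triangles of $T$. A picture is an object that looks locally like this labeled graph.

More precisely, a \emphdef{picture} $P\subset S$ is the disjoint union of an embedded 3-regular graph, whose vertices and edges we call \emphdef{nodes} and \emphdef{arcs}, and of finitely many simple closed curves, called \emphdef{circles}. The components of $S\setminus P$ are its \emphdef{regions}. It carries the following labels.
\begin{itemize}
\item Each region is labeled by a vertex of $T$.
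\item The two sides of an arc or circle are labeled by the two darts of one edge of $T$. A side facing a region labeled $x$ carries a dart at $x$.
\item Each node is labeled by a triangle $t$ of $T$, and has a neighborhood homeomorphic, labels included, to a neighborhood of the vertex of $T^*$ dual to $t$.
\end{itemize}
A node is \emphdef{positive} or \emphdef{negative} according to whether this homeomorphism preserves or reverses orientation. We require that, for every triangle $t$ of $T$,
\begin{equation}\label{eq:degree}
\#\{\text{positive nodes labeled }t\}-\#\{\text{negative nodes labeled }t\}=1.
\end{equation}

A \emphdef{fold} is an arc whose two end nodes have opposite signs. Let $R$ be a region labeled $x$. Follow a boundary component of $R$ that is not a circle, keeping $R$ on the left, and read the darts on the sides facing $R$. This gives a closed walk in the cyclic order of the darts at $x$, which steps counterclockwise at positive nodes and clockwise at negative ones. So it backtracks exactly at the folds. In particular, the two ends of a fold are labeled by the same triangle. The \emphdef{winding number} of the boundary component is the net number of counterclockwise turns that this walk makes around $x$; a circle has winding number zero. Counting the passages through one corner at $x$, we get from~\eqref{eq:degree}:
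\begin{equation}\label{eq:winding}
\text{the winding numbers of the boundary components of the regions labeled $x$ sum to $1$.}
\end{equation}

A \emphdef{picture for $f$} is a picture $P$ together with an embedding $g:G\to S$ such that each vertex $v$ lies in a region labeled $f(v)$, the collapsed edges avoid $P$, and every other edge $e$ meets $P$ once, crossing an arc or circle from the side labeled by the initial dart of $f(e)$. By Section~\ref{sec:weak}, our goal is to show that $T^*$, with some embedding, is a picture for $f$.

\begin{lemma}\label{lem:exists}
There is a picture for $f$.
\end{lemma}

\begin{proof}
Let $g$ be an embedding homotopic to $f$; as usual, we can take it piecewise smooth. By homotopy extension, there is a map $\psi:S\to S$, homotopic to the identity, with $\psi\circ g=f$. The drawing $f$ avoids the vertices of $T^*$ and is transverse to its edges, so we can make $\psi$ transverse to $T^*$ without changing it on $g(G)$. Let $P=\psi^{-1}(T^*)$, with the labels pulled back by $\psi$. Equation~\eqref{eq:degree} holds because $\psi$ has degree one.
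\end{proof}

From now on, $(P,g)$ is a \emphdef{minimal} picture for $f$: the total number of arcs and circles is as small as possible, over all choices of both $P$ and $g$.

\begin{lemma}\label{lem:minimal}
In a minimal picture, $g(G)$ crosses every fold, and every circle that bounds a disk region.
\end{lemma}

\begin{proof}
Suppose that an uncrossed circle bounds a disk region. This disk is disjoint from $g(G)$, since $f$ is constant on no component. So we can erase the circle and merge the disk into the adjacent region, which contradicts minimality.

Suppose that a fold is uncrossed. Its two ends are mirror images of each other, so the two arc ends that lie on a given side of the fold have matching labels. Delete the fold and its two nodes, and join these arc ends in pairs, along the two sides of the fold. The corridor between the two new strands connects regions with the same label. All this happens away from $g(G)$, and preserves~\eqref{eq:degree}. We lose two nodes, hence three arcs, and create at most two circles. This again contradicts minimality.
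\end{proof}

\subsection{An Euler count}

If $P$ has no circle and all its regions are disks, then its dual is a triangulation $Z$ of $S$, and the labels define a map $\varphi:Z\to T$ that sends each open cell homeomorphically onto its label. The edges of $Z$ inherit directions from $T$, and its triangles inherit signs from the nodes. An edge of $Z$ dual to a fold is also called a fold. In this section we prove:

\begin{proposition}\label{prop:structure}
The minimal picture $P$ has no circle, and all its regions are disks. Each vertex $z$ of $Z$ is of one of two kinds.
\begin{itemize}
\item \emphdef{Regular}: no fold ends at $z$, and $\varphi$ is a homeomorphism near $z$. If the triangles at $z$ are negative, then $z$ has degree six.
\item \emphdef{Folded}: exactly two darts at $z$ belong to folds. If $m\in\{0,1,2\}$ of them are incoming, then they separate $2+m$ positive corners from $2+m$ negative corners with the same images.
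\end{itemize}
\end{proposition}

We distribute the arcs among the regions. A fold gives weight $1/2$ to each of its sides. Any other arc gives weight $1$ to the side labeled by an incoming dart, and $0$ to the other side. Circles give nothing. Let $w(R)$ be the total weight of the sides facing the region $R$. Define the \emphdef{excess} of a region $R$, and of a vertex $x$ of $T$, by
\[
\varepsilon(R)=w(R)-3\chi(R),\qquad \varepsilon(x)=\tfrac12\deg(x)-3\ \ge\ 0 .
\]
If $P$ has $a$ arcs, then it has $2a/3$ nodes, so $\chi(S)=-a/3+\sum_R\chi(R)$. Also $\sum_R w(R)=a$. Hence the excesses of the regions sum to $-3\chi(S)$. The same computation applies to the picture $T^*$, and therefore
\begin{equation}\label{eq:euler}
\sum_R\varepsilon(R)=-3\chi(S)=\sum_x\varepsilon(x).
\end{equation}
A region \emphdef{winds} if one of its boundary components has non-zero winding number.

\begin{lemma}\label{lem:local}
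Let $R$ be a region labeled $x$.
\begin{enumerate}
\item[(a)] If $R$ winds, then $\varepsilon(R)\ge\varepsilon(x)$. In case of equality, $R$ is a disk whose boundary has no fold and has winding number $\pm1$.
\item[(b)] If $R$ does not wind, then $\varepsilon(R)\ge0$. In case of equality, either $R$ is an annulus bounded by two circles, or $R$ is a disk whose boundary walk runs once back and forth along an interval of darts with exactly one incoming dart in its interior.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A walk with winding number $k\ne0$ passes at least $|k|$ times, without backtracking, through each of the $\deg(x)/2$ incoming darts at $x$. So $w(R)\ge|k|\deg(x)/2$, with strict inequality if there is a fold. Moreover $\chi(R)\le1$, with equality only for a disk.

(b) Each boundary component of $R$ is a circle or contains a fold. If $R$ is not a disk, then $\varepsilon(R)\ge w(R)\ge0$. Equality requires $\chi(R)=0$ and no fold, so $R$ is an annulus bounded by two circles.

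If $R$ is a disk, then its boundary is crossed by $g(G)$, by Lemma~\ref{lem:minimal}. So $R$ contains a vertex $v$ of $G$, and with it the cluster of $v$. Every dart of $D(v)$ thus appears on the boundary of $R$. By Lemma~\ref{lem:trapped}(b), this boundary is not a circle, and its walk visits two distinct outgoing darts. Having winding number zero, the walk passes through some incoming dart once in each direction, which gives weight $2$. It also backtracks at least twice, which gives weight $1$. Hence $w(R)\ge3$, that is, $\varepsilon(R)\ge0$. In case of equality there is no other backtracking and no other passage through an incoming dart, as claimed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
By~\eqref{eq:winding}, for each vertex $x$ of $T$ we can choose a winding region $R_x$ labeled $x$. By Lemma~\ref{lem:local}, $\varepsilon(R_x)\ge\varepsilon(x)$, and all other regions have non-negative excess. So~\eqref{eq:euler} forces $\varepsilon(R_x)=\varepsilon(x)$ for all $x$, and $\varepsilon(R)=0$ for all other regions. In particular, a second winding region labeled $x$ can exist only if $\varepsilon(x)=0$, and every region is in an equality case of Lemma~\ref{lem:local}.

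Every region adjacent to a circle is thus an annulus bounded by two circles. The union of the closures of these annuli is open and closed in $S$, and contains no node, so it is empty. Hence there is no circle, and all regions are disks.

The winding regions give the regular vertices. If $\deg(x)>6$, then $R_x$ is the only winding region labeled $x$, so its winding number is $+1$ by~\eqref{eq:winding}, and its nodes are positive. The other regions give the folded vertices. Indeed, an interval with exactly one incoming dart in its interior spans two corners, plus one for each of its ends that is incoming.
\end{proof}

\subsection{The folds are straight}

By Proposition~\ref{prop:structure}, the folds of $Z$ form pairwise disjoint simple cycles, the \emphdef{fold cycles}, which separate the positive triangles from the negative ones. We give $Z$ the metric in which all triangles are equilateral with unit sides. Its cone points are the vertices of degree other than six.

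\begin{proposition}\label{prop:straight}
Every fold cycle is a directed cycle with three corners on each side at each vertex. Every component of the union of the negative triangles is a flat annulus bounded by two fold cycles.
\end{proposition}

\begin{proof}
Let $A$ be such a component. It is a compact orientable surface, its boundary is non-empty by~\eqref{eq:degree}, and its interior vertices have degree six. Walk along a boundary cycle with $A$ on the left, traversing each edge either forward or backward. At a vertex where $m$ of the two boundary darts are incoming, the inner angle is $(2+m)\pi/3$. So we turn right by $\pi/3$ when we switch from forward to backward, we turn left by $\pi/3$ when we switch from backward to forward, and we go straight otherwise. These turns cancel out. By the Gauss--Bonnet formula, $\chi(A)=0$, so $A$ is an annulus.

Develop the universal cover of $A$ into $\mathbb C$, preserving orientation. Since each triangle is bounded by a directed cycle, the vectors of the directed edges all have the same cube, which we normalize to be $1$. Let $\zeta=e^{-\mathrm i\pi/3}$. By the turning rule, there is a cube root of unity $\alpha$ such that, along a lift of a boundary cycle, all forward steps equal $\alpha$ and all backward steps equal $\alpha\zeta$. If the cycle has $p$ forward and $q$ backward steps, its holonomy is thus the translation by $\tau=\alpha(p+q\zeta)$, and
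\[
\operatorname{Im}(\tau^3)=-\tfrac{3\sqrt3}{2}\,pq\,(p+q)\le0 .
\]
The other boundary cycle, also followed with $A$ on the left, has holonomy $-\tau$, so $\operatorname{Im}(-\tau^3)\le0$ too. Hence $pq=0$ for both cycles. They are therefore directed cycles, and $m=1$ at all their vertices. Every fold cycle bounds some such component $A$, so we are done.
\end{proof}

In particular, folded vertices have degree six. So a vertex of $Z$ has degree six whenever its image in $T$ has.

\subsection{There is no fold}

In this section we prove:

\begin{proposition}\label{prop:nofold}
The minimal picture $P$ has no fold.
\end{proposition}

Let $\Lambda$ be a directed closed walk in $Z$ or in $T$ with exactly three corners on a given side at each vertex. The triangles along that side form a \emphdef{strip}, a cyclic sequence of triangles in which consecutive ones share an edge, called a \emphdef{rung}. The \emphdef{midline} of the strip joins the midpoints of consecutive rungs. The other boundary of the strip is again a directed closed walk, of the same length, with three corners on the side of the strip.

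Start with a fold cycle $\Lambda_0$. Let $X_1$ be the strip on one of its sides, and $X_0$ the strip on the other side. For $i\ge1$, let $\Lambda_i$ be the boundary of $X_i$ opposite to $\Lambda_{i-1}$. If all vertices of $\Lambda_i$ have degree six, let $X_{i+1}$ be the strip on the other side of $\Lambda_i$, and continue. We call $X_1,X_2,\dots$ a \emphdef{stack}. We say that $G$ \emphdef{uses} an edge of $Z$ if $g(G)$ crosses the dual arc.

\begin{lemma}\label{lem:stack}
Let $X_i$ be a strip of a stack.
\begin{enumerate}
\item[(a)] The midline of $X_i$ is simple, and no rung of $X_i$ is a fold.
\item[(b)] No rung of $X_i$ is used by $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Slide $\Lambda_0$ parallel to itself through the stack, until it reaches the midline of $X_i$. This is a continuous family of closed geodesics that avoid the cone points. Consider three properties of such a geodesic: crossing a fold cycle transversally, crossing itself transversally, and running several times around a shorter geodesic. Each is open and closed along the family, because crossing angles are multiples of $\pi/3$ and $S$ is orientable. The cycle $\Lambda_0$ has none of them, so neither has the midline.

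It follows that all triangles of a strip have the same sign. If $X_{i-1}$ and $X_i$ have opposite signs, then $\Lambda_{i-1}$ is a fold cycle, and the two strips have the same image in $T$. Otherwise, all vertices of $\Lambda_{i-1}$ are regular.

(b) We use induction on $i$. The closed walk $\varphi\circ\Lambda_{i-1}$, repeated indefinitely, is a line $L$ whose narrow side is the image of $X_i$. If $\Lambda_{i-1}$ is a fold cycle, the rungs of $X_{i-1}$ are also mapped to the narrow side of $L$. If not, then $i\ge2$, and these rungs are unused by induction. In both cases, consider a vertex $v$ of $G$ in a region dual to a vertex of $\Lambda_{i-1}$, and center $L$ at that vertex. A walk from $v$ follows $\Lambda_{i-1}$ until its image, if ever, leaves $L$ on the narrow side. So no walk from $v$ escapes $L$. By Lemma~\ref{lem:trapped}(a), $D(v)$ contains only the two darts of $L$. As each rung of $X_i$ has an end on $\Lambda_{i-1}$, none is used.
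\end{proof}

If $f$ is strongly harmonious, Proposition~\ref{prop:nofold} already follows: the regions along a fold cycle contain a vertex of $G$ by Lemma~\ref{lem:minimal}, and we have just seen that this vertex cannot escape. In general, $g$ may place parallel components in the wrong order, and we have to move some of them.

\begin{proof}[Proof of Proposition~\ref{prop:nofold}]
Assume that there is a fold. A flat annulus with geodesic boundary is a right cylinder. So, by Proposition~\ref{prop:straight}, there is a stack in which $\Lambda_k$ is a fold cycle for some $k\ge1$. Choose such a stack with $k$ as small as possible. Then $X_1,\dots,X_k$ have the same sign, and the vertices of $\Lambda_1,\dots,\Lambda_{k-1}$ are regular of degree six.

We first show that the stack continues beyond $\Lambda_k$ as a mirror image. Precisely, for $1\le j\le k$, the strip $X_{k+j}$ exists, its sign is opposite to that of $X_1$, and $X_{k+j}$ and $\Lambda_{k+j}$ have the same images in $T$ as $X_{k+1-j}$ and $\Lambda_{k-j}$. This holds for $j=1$, since $\Lambda_k$ is a fold cycle. Assume that it holds for some $j<k$. The common image of $\Lambda_{k-j}$ and $\Lambda_{k+j}$ visits only vertices of degree six. So all vertices of $\Lambda_{k+j}$ have degree six, and $X_{k+j+1}$ exists. Moreover, $\Lambda_{k+j}$ is not a fold cycle, by the minimality of $k$ applied to the stack that starts at $\Lambda_k$. Hence $X_{k+j+1}$ has the sign of $X_{k+j}$, and, like $X_{k-j}$, it is mapped to the strip of $T$ on the other side of this common image. This completes the induction. In particular, $\Lambda_{2k}$ and $\Lambda_0$ have the same image.

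Next, $\Lambda_{2k}$ and $\Lambda_0$ share no edge. Otherwise, $X_{2k}$ would be one of the two strips along $\Lambda_0$, namely $X_0$, in view of its sign. The strips $X_1,\dots,X_{2k}$ would then close up into a covering space of $S$ with equally many positive and negative triangles. This contradicts~\eqref{eq:degree}.

Finally, we modify $g$. By Lemma~\ref{lem:stack}(b), applied on both sides of $\Lambda_0$, no rung of $X_0$ or $X_1$ is used. Let $U$ be the open annulus formed by the regions and arcs dual to the vertices and edges of $\Lambda_0$. The part of $G$ embedded in $U$ is thus a union $K$ of components of $G$. By Lemma~\ref{lem:stack} again, the nodes and arcs dual to the triangles and rungs of $X_{2k}$ form a simple cycle of $P$ disjoint from $g(G)$. Let $U'$ be an open collar of this cycle on the side of $\Lambda_{2k}$, thin enough to avoid $g(G)$. The picture meets $U'$ only in the arcs dual to the edges of $\Lambda_{2k}$, which cut $U'$ into disks. Since $\Lambda_{2k}$ and $\Lambda_0$ have the same image, there is a homeomorphism $U\to U'$ that preserves the labels. Use it to move $K$ into $U'$.

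With this new embedding, $P$ is still a minimal picture for $f$. But the folds of $\Lambda_0$ are no longer crossed, which contradicts Lemma~\ref{lem:minimal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An embedding close enough to $f$ is homotopic to $f$, which gives one direction. For the other, let $f$ be harmonious and homotopic to an embedding.

Suppose that $f$ is constant on a component of $G$. The embedding of that component is null-homotopic, so it lifts to an embedding in the universal cover of $S$, a plane. The component is therefore planar, and we can add it at the very end, in a small empty disk of the appropriate face of $T^*$. So we may assume that $f$ is constant on no component.

Take a minimal picture $(P,g)$ for $f$, which exists by Lemma~\ref{lem:exists}. By Propositions~\ref{prop:structure} and~\ref{prop:nofold}, it is dual to a triangulation $Z$ of $S$ without folds, all of whose vertices are regular. So $\varphi:Z\to T$ is a covering map, and all triangles of $Z$ have the same sign. By~\eqref{eq:degree}, this covering has a single sheet. Thus $\varphi$ is an isomorphism of triangulations, and we can realize it by a homeomorphism $h$ of $S$ that maps $P$ to $T^*$ and preserves the labels. The embedding $h\circ g$ satisfies the three conditions of Section~\ref{sec:weak}, so $f$ is a weak embedding.
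\end{proof}

\end{document}
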